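\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\begin{document}

\title{\large\textbf{COMPETING GROWTH ON $\R^d$: A SHORT PROOF THAT
ONLY COUNTABLY MANY RATES ALLOW COEXISTENCE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two infections compete for $\R^d$, $d\geq 2$, by means of
outbursts with random radii. Deijfen, H\"aggstr\"om and Bagley proved
that they can both grow without bound for at most countably many ratios
of the infection rates. We give a short, self-contained proof under the
same moment condition. Along a ray, the asymptotic speed of the infection
must be that of one of the two types. This speed is continuous in the
direction, and is therefore constant. The observation replaces the
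construction in which the faster type encircles the slower one.
\end{abstract}

\section{Introduction}

Deijfen, H\"aggstr\"om and Bagley (2004) defined a two-type version of
the continuum growth model of Deijfen (2003), and showed that mutual
unbounded growth is impossible outside a countable set of rates. This
paper gives a simpler proof of their theorem.

The state of the model at time $t$ is a pair of disjoint sets
$S_t^1,S_t^2\subset\R^d$, the regions infected by type 1 and type 2. It
starts from disjoint bounded Borel sets $\Gamma_1,\Gamma_2$ of positive
Lebesgue measure. Type $i$ has outbursts at rate $\lambda_i|S_t^i|$, each
at a uniformly chosen point of $S_t^i$. An outburst gives its type to the
uninfected part of a closed ball around that point. The radii are
independent with a common distribution $F$, not concentrated at $0$, and
we assume throughout that
\begin{equation}\label{eq:moment}
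\int_0^\infty e^{2\theta r}\,dF(r)<\infty\quad\textrm{for some }\theta>0.
\end{equation}
Write $P^{\lambda_1,\lambda_2}$ for the law of the process, $G_i$ for the
event that $\bigcup_tS_t^i$ is unbounded, and $G=G_1\cap G_2$.

\begin{theorem}\label{th:main}
Let $d\geq2$ and assume (\ref{eq:moment}). Then $P^{1,\lambda}(G)>0$ for
at most countably many $\lambda$.
\end{theorem}

\textbf{Remark 1.1} Theorem 1.2 of Deijfen, H\"aggstr\"om and Bagley
(2004) is the case where $\Gamma_1$ and $\Gamma_2$ are two tangent balls.
The point of tangency may be given to either type.

The lattice prototype of Theorem \ref{th:main} is due to H\"aggstr\"om
and Pemantle (2000). So is the strategy of coupling all rates and showing
that, if the slower type survives, the whole infected region grows at the
slower speed. The latter statement is the difficult one. Deijfen,
H\"aggstr\"om and Bagley prove it by leading the faster type through a
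branching spiral of channels until it forms a shell around the slower
type. This requires a shape theorem in strips, convergence of the time
constants of the strips, an estimate for outbursts that cross the shell,
and a conditional zero-one law. Garet and Marchand (2006) carried the
method of H\"aggstr\"om and Pemantle over to a percolation model, and in
(2008) they treated general lattice passage times using moderate
deviations. Recently Amir, Elboim and Kozma (2026) excluded coexistence
for \emph{all} unequal rates in the Richardson model on $\mathbb{Z}^2$.
Their proof uses planarity and fluctuation bounds, and their result covers
neither the continuum model nor $d\geq3$.

We keep the strategy of H\"aggstr\"om and Pemantle but prove the difficult
step differently. First we show that a linear lead of the faster type, far
out on a given ray, is never lost along that ray. The triangle inequality
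shows that the optimal paths involved avoid the slower type, so there is
no need to confine them to channels. Each direction then has one of two
possible speeds, and continuity in the direction, together with the
connectedness of the sphere, forces the same speed in all directions. To
our knowledge this argument is new. It is the same in all dimensions
$d\geq 2$, and it needs none of the four ingredients listed above.

Apart from textbook facts about Poisson processes, we quote only the
ergodic theorems of Birkhoff and Kingman. In particular, the one-type
shape theorem is proved along the way. Section 2 builds all the processes
on one probability space, and Section 3 contains the routine growth
estimates. The new argument is in Section 4, and Theorem \ref{th:main} is
deduced in Section 5.

\section{Construction of the model}

We use the first-passage representation of Deijfen and H\"aggstr\"om
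(2004), in the form given in Gou\'er\'e and Marchand (2008). Changing the
units of length and time affects neither $G$ nor the ratio of the rates.
We may therefore assume that $F$ gives positive mass to $[2,\infty)$ and,
after interchanging the types if necessary, that the rates are $1$ and
$1/a$ with $a\geq1$.

Take a Poisson process on $\R^d\times(0,\infty)\times[0,\infty)$ with
intensity $dz\,dw\,dF(r)$. Almost surely its points have distinct first
coordinates. If $(z,w,r)$ is one of the points, call $z$ a \emph{site}
with \emph{weight} $w(z)=w$ and \emph{radius} $r(z)=r$, and let $B_z$ be
the closed ball $B(z,r)$.

A \emph{path} is a sequence $\pi=(z_0,\ldots,z_n)$, $n\geq0$, in which
$z_0,\ldots,z_{n-1}$ are distinct sites and $z_{k+1}\in B_{z_k}$ for
$k<n$. It \emph{uses} these $n$ sites, and its weight is
$W(\pi)=\sum_{k<n}w(z_k)$. Let $T(A,y)$ be the infimum of the weights of
paths from the set $A$ to the point $y$, and put
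$$
T(A,A')=\sup_{y\in A'}T(A,y),\qquad h(y)=T(\Gamma_2,y).
$$
Joining paths and erasing loops gives the triangle inequality
$T(A,y)\leq T(A,A')+T(A',y)$.

The first lemma is a first-moment substitute for the branching random walk
comparison of Deijfen, H\"aggstr\"om and Bagley (2004). A similar count of
paths appears in Gou\'er\'e and Marchand (2008).

\begin{lemma}\label{lemma:count}
There is a constant $c<\infty$ such that, almost surely, the following
holds for every bounded set $A$. For each $t$, the paths from $A$ of weight
at most $t$ use only finitely many sites in all. Moreover, there is a
random $K<\infty$ such that every path $\pi=(z_0,\ldots,z_n)$ from $A$
satisfies
\begin{equation}\label{eq:count}
n+\sum_{k<n}r(z_k)\leq cW(\pi)+K.
\end{equation}
\end{lemma}

\emph{Proof:} It suffices to treat $A=B(0,N)$ for integers $N$. Let $Z$ be
the sum of
$$
\prod_{k<n}\exp\{\theta(1+r(z_k)-cw(z_k))\}
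$$
over all sequences $(z_0,\ldots,z_{n-1})$, $n\geq1$, used by paths from
$A$. The mean of a sum over $n$-tuples of distinct Poisson points is the
integral against the $n$th power of the intensity (the Mecke formula; see
Last and Penrose (2017), Chapter 4). Hence
$\E[Z]=|A|\sum_{n\geq1}\alpha\beta^{n-1}$, where
$$
\alpha=\frac1{\theta c}\int e^{\theta(1+r)}dF(r),\qquad
\beta=\frac1{\theta c}\int|B(0,r)|\,e^{\theta(1+r)}dF(r).
$$
Both integrals are finite by (\ref{eq:moment}). Choose $c$ so that
$\beta<1$. Then $Z<\infty$ almost surely. Each sequence of weight at most
$t$ contributes at least $e^{-\theta ct}$ to $Z$, so there are finitely
many of them. No term exceeds $Z$, which gives (\ref{eq:count}).
\hfill$\Box$

In particular, for bounded $A$ the infimum $T(A,y)$ is attained whenever
it is finite.

The \emph{$a$-process} starts from $(\Gamma_1,\Gamma_2)$ and obeys the
following rule. A site $z$ that is infected at time $t$ has its outburst
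at time $t+w(z)$ if it has type 1, and at time $t+aw(z)$ if it has type 2.
The outburst gives the type of $z$ to the uninfected part of $B_z$. A site
that has its outburst by time $t$ is used by a path from
$\Gamma_1\cup\Gamma_2$ of weight at most $t$, so Lemma \ref{lemma:count}
rules out explosion.

The $a$-process has law $P^{1,1/a}$. To check this, give each point of
$\R^d$ a clock that stays at $0$ until the point is infected and then runs
at speed $1$ or $1/a$ according to its type. Thus $z$ has its outburst
when its clock shows $w(z)$. We claim that, given the first $n$ outbursts,
the remaining Poisson points, with the current clock readings subtracted
from their weights, form a Poisson process with the original intensity.
This is clear for $n=0$. If it holds for $n$, divide the remaining weights
in the infected region by the clock speeds. This produces space-time
Poisson processes of rates $1$ and $1/a$ over the two infected sets, with
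independent radii. Their earliest point is the next outburst, which
therefore has the required law. The strong Markov property at the time of
that point gives the claim for $n+1$.

Let $\tau_a(x)$ be the time at which $x$ is infected, by either type, in
the $a$-process. For a site $z$ and $y\in B_z$, the rule gives
\begin{equation}\label{eq:step}
\tau_a(y)\leq\tau_a(z)+
\begin{cases}
w(z)&\textrm{if $z$ has type 1},\\
aw(z)&\textrm{if $z$ has type 2}.
\end{cases}
\end{equation}
Since $a\geq1$, summing along paths yields
\begin{equation}\label{eq:spread}
\tau_a(y)\leq\sup_A\tau_a+aT(A,y)\quad\textrm{for all $A$ and $y$}.
\end{equation}
If $x$ has type $i$, tracing the infection backwards gives the
\emph{infection path} of $x$. It runs from $\Gamma_i$ to $x$, all its
points have type $i$, and (\ref{eq:step}) is an equality at each step.

Because the two types share their weights, infection times give a test for
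the type of a point. Lattice versions of this comparison can be found in
Garet and Marchand (2008) and in Amir, Elboim and Kozma (2026).

\begin{lemma}\label{lemma:test}
We have $\tau_a\leq ah$ everywhere. If $\tau_a(x)<ah(x)$, then $x$ has
type 1 in the $a$-process.
\end{lemma}

\emph{Proof:} The first statement is (\ref{eq:spread}) with $A=\Gamma_2$.
If $x$ has type 2, its infection path $\pi$ starts in $\Gamma_2$, so
$\tau_a(x)=aW(\pi)\geq ah(x)$. \hfill$\Box$

\section{Preliminaries}

Here we show that infection times are Lipschitz on large scales, and
deduce the one-type shape theorem. We start with a crude bound on passage
times.

\begin{lemma}\label{lemma:upper}
There is a constant $C<\infty$ such that, for each $\delta\in(0,1]$, there
is an almost surely finite $K_\delta$ with
$$
T(B(x,\delta),B(y,1))\leq C|x-y|+K_\delta\sqrt{1+|x|+|y|}
\quad\textrm{for all }x,y\in\R^d.
$$
For fixed $x$ and $y$, the left-hand side has finite mean.
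\end{lemma}

\emph{Proof:} Partition $\R^d$ into a grid of cubes $Q_i$,
$i\in\mathbb{Z}^d$, of diameter $\delta$. In each cube, select the site of
least weight among those of radius at least $2$. The selected weights are
i.i.d.\ exponential, with mean $\eta$ say. The ball of the site selected
in $Q_i$ contains every point within distance $1$ of $Q_i$, and in
particular the neighboring cubes.

For each pair $i,j$, fix a lattice path from $i$ to $j$ with
$N=\|i-j\|_1+1$ vertices, and let $V_{ij}$ be the sum of the selected
weights along it. If $x\in Q_i$ and $y\in Q_j$, then
$Q_i\subset B(x,\delta)$, and so $T(B(x,\delta),B(y,1))\leq V_{ij}$. This
shows that the mean is finite. Markov's inequality for
$\exp\{V_{ij}/(2\eta)\}$ gives
$$
P\big(V_{ij}>2\eta(N+s)\big)\leq2^Ne^{-N-s}\leq e^{-s}.
$$
With $s=\sqrt{|i|+|j|}$ this is summable over all pairs $i,j$. The
Borel-Cantelli lemma now gives the stated bound, with a constant
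$C_\delta$ in place of $C$. Finally, $C=C_1$ serves for every $\delta$,
since
$$
T(B(x,\delta),B(y,1))\leq T(B(x,\delta),B(x,1))+T(B(x,1),B(y,1)).
$$
\hfill$\Box$

Almost surely $\Gamma_2$ contains a site $z$ of radius at least $2$, and
then $h(x)\leq w(z)+T(B(z,1),x)$. Hence $h(x)$ and $\tau_a(x)$ are almost
surely $O(1+|x|)$ on $\R^d$.

\begin{lemma}\label{lemma:lip}
Fix $a\geq1$, and let $f$ be $\tau_a$ or $h$. Almost surely,
$$
f(y)\leq f(x)+aC|x-y|+o(|x|)
$$
as $|x|\to\infty$, uniformly in $|y|\leq2|x|$.
\end{lemma}

\emph{Proof:} Consider $\tau_a$ first. The infection path
$(z_0,\ldots,z_n)$ of $x$ has weight at most $\tau_a(x)=O(1+|x|)$. By
(\ref{eq:count}), there is a random $M<\infty$ such that $n\leq M|x|$
whenever $|x|\geq1$.

Take $\delta\in\{1,1/2,1/3,\ldots\}$ with $\delta M<1/2$. The steps from
sites of radius less than $\delta$ have total length at most
$\delta M|x|<|x|/2$. So, when $|x|$ is large, the path uses a site of
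radius at least $\delta$. Let $z_k$ be the last such site. The ball
$B_{z_k}$ is entirely infected by time $\tau_a(x)$, and it contains a ball
$B(x',\delta)$ that contains $z_{k+1}$. We have
$|x'-x|\leq\delta+\delta M|x|$. By (\ref{eq:spread}) and Lemma
\ref{lemma:upper},
\begin{align*}
\tau_a(y)&\leq\tau_a(x)+aT(B(x',\delta),y)\\
&\leq\tau_a(x)+aC|x-y|+aC\delta M|x|+O\big(\sqrt{|x|}\big).
\end{align*}
Neither $C$ nor $M$ depends on $\delta$, which can be taken arbitrarily
small. This proves the bound for $\tau_a$.

The argument does not require $\Gamma_1$ to be nonempty. When $\Gamma_1$
is empty we have $\tau_1=h$, so the bound also holds for $h$.
\hfill$\Box$

For $f$ as above and a unit vector $u$, define
$$
f^-(u)=\liminf_{s\to\infty}\frac{f(su)}s,\qquad
f^+(u)=\limsup_{s\to\infty}\frac{f(su)}s.
$$
We will use Lemma \ref{lemma:lip} through three almost sure consequences.

\begin{itemize}
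\item[(i)] The functions $f^-$ and $f^+$ are continuous on the unit
sphere.
\item[(ii)] For every $L>0$, the sequence $(nL)^{-1}\sup_{B(nLu,1)}f$ has
lower limit $f^-(u)$ and upper limit $f^+(u)$.
\item[(iii)] If $f^-$ and $f^+$ both equal a constant $\ell$ on the whole
sphere, then $f(x)/|x|\to\ell$ as $|x|\to\infty$.
\end{itemize}

For (i), apply the lemma to $su$ and $sv$ to get
$|f^\pm(u)-f^\pm(v)|\leq aC|u-v|$. For (ii), note that $f$ varies by
$o(n)$ on $B(nLu,L+1)$. For (iii), any sequence $x_j$ tending to infinity
has a subsequence along which $x_j/|x_j|$ converges to some $u$, and along
it $f(x_j)=f(|x_j|u)+o(|x_j|)$.

The next lemma is the shape theorem of Deijfen (2003), as extended by
Deijfen, H\"aggstr\"om and Bagley (2004), and the proof is the usual one
by subadditivity. For positive integers $L$, put
$$
\mu_L=L^{-1}\,\E\big[T(B(0,1),B(Lu,1))\big].
$$
By rotation invariance, $\mu_L$ does not depend on the unit vector $u$.

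\begin{lemma}\label{lemma:shape}
The limit $\mu=\lim_{L\to\infty}\mu_L$ exists and belongs to $(0,\infty)$.
Almost surely, $h(x)/|x|\to\mu$ as $|x|\to\infty$.
\end{lemma}

\emph{Proof:} We use the following form of the theorem of Kingman (1968).
Let $X_{i,j}$, $0\leq i<j$, be nonnegative and integrable, with
$X_{i,k}\leq X_{i,j}+X_{j,k}$ and $X_{i+1,j+1}=X_{i,j}\circ\sigma$ for an
ergodic measure-preserving map $\sigma$. Then $\E[X_{0,n}]/n$ has a finite
limit, to which $X_{0,n}/n$ converges almost surely.

Translation of the Poisson process by a nonzero vector of $\R^d$ is
ergodic. The theorem thus applies to $X_{i,j}=T(B(iu,1),B(ju,1))$ and
gives $X_{0,n}/n\to\mu$. By the triangle inequality, $\sup_{B(nu,1)}h$
differs from $X_{0,n}$ by at most
$T(\Gamma_2,B(0,1))+T(B(0,1),\Gamma_2)$, which is finite. By (ii), almost
surely $h^-(u)=h^+(u)=\mu$ for all $u$ in a fixed countable dense subset
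of the sphere. Now (i) and (iii) give $h(x)/|x|\to\mu$. Finally,
(\ref{eq:count}) implies $|x|\leq ch(x)+O(1)$, so $\mu\geq1/c$.
\hfill$\Box$

\section{A key proposition}

On its own, type 1 would need time about $\mu|x|$ to reach a distant point
$x$, and type 2 would need about $a\mu|x|$. We now show that competition
cannot produce anything in between, nor different outcomes in different
directions.

\begin{prop}\label{prop:key}
Let $d\geq2$ and $a>1$. Almost surely $\tau_a(x)/|x|$ converges as
$|x|\to\infty$, and the limit is either $\mu$ or $a\mu$.
\end{prop}

\emph{Proof:} Write $\tau=\tau_a$. A point $x$ of type 2 has
$\tau(x)\geq h(x)$, and one of type 1 has
$\tau(x)\geq T(\Gamma_1,x)\geq h(x)-T(\Gamma_2,\Gamma_1)$. Together with
Lemmas \ref{lemma:test} and \ref{lemma:shape}, this gives
\begin{equation}\label{eq:range}
\mu\leq\tau^-\leq\tau^+\leq a\mu.
\end{equation}
We will show that, for each fixed unit vector $u$, almost surely
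\begin{equation}\label{eq:ray}
\tau^-(u)<a\mu\quad\Longrightarrow\quad\tau^+(u)\leq\mu.
\end{equation}
This suffices. Indeed, by (\ref{eq:range}) and (\ref{eq:ray}), almost
surely $\tau^-(u)=\tau^+(u)\in\{\mu,a\mu\}$ for all $u$ in a countable
dense set, and hence for all $u$ by (i). Since $d\geq2$, the sphere is
connected, so a continuous function from it to $\{\mu,a\mu\}$ is constant.
The proposition then follows from (iii).

To prove (\ref{eq:ray}), let $L$ be a positive integer and define
$$
A_n=B(nLu,1),\qquad t_n=\sup_{A_n}\tau,\qquad\xi_n=T(A_n,A_{n+1}).
$$
The sequence $(\xi_n)$ is stationary and ergodic with mean $\mu_LL$. By
Birkhoff's theorem, almost surely for every $L$,
\begin{equation}\label{eq:birkhoff}
\xi_0+\cdots+\xi_{n-1}=\mu_LLn+o(n),\quad\textrm{and hence}\quad
\xi_n=o(n).
\end{equation}
The rest of the argument is deterministic. Suppose that $\tau^-(u)<a\mu$.
Take any $L$ so large that $\mu_L<a\mu$, and choose $\varepsilon>0$ with
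$$
\tau^-(u)<\mu_L+\varepsilon<a\mu.
$$
Put $D_n=t_n-(\xi_0+\cdots+\xi_{n-1})$. We claim that, for all
sufficiently large $n$,
\begin{equation}\label{eq:lead}
D_n\leq\varepsilon Ln\quad\Longrightarrow\quad D_{n+1}\leq D_n.
\end{equation}
Assume that $D_n\leq\varepsilon Ln$. Let $y\in A_{n+1}$, and take a path
from $A_n$ to $y$ of weight at most $\xi_n$. For every point $z$ on this
path, (\ref{eq:spread}) and (\ref{eq:birkhoff}) give
$$
\tau(z)\leq t_n+a\xi_n\leq(\mu_L+\varepsilon)Ln+o(n),
$$
while the triangle inequality and Lemma \ref{lemma:shape} give
$$
ah(z)\geq a\big(h(y)-\xi_n\big)\geq a\mu Ln-o(n).
$$
The error terms are uniform in $y$ and $z$. So, for large $n$, we have
$\tau(z)<ah(z)$ all along the path, and by Lemma \ref{lemma:test} all its
points have type 1. The first case of (\ref{eq:step}) therefore applies at
every step, and $\tau(y)\leq t_n+\xi_n$. Taking the supremum over $y$
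gives $t_{n+1}\leq t_n+\xi_n$, which proves (\ref{eq:lead}).

By (ii) and (\ref{eq:birkhoff}), the lower limit of $D_n/(Ln)$ is
$\tau^-(u)-\mu_L<\varepsilon$. Hence $D_N\leq\varepsilon LN$ for some $N$
such that (\ref{eq:lead}) holds for all $n\geq N$. By induction,
$D_n\leq D_N\leq\varepsilon Ln$ for all $n\geq N$. Thus $(D_n)$ is bounded
above, and (ii) and (\ref{eq:birkhoff}) give $\tau^+(u)\leq\mu_L$. Letting
$L\to\infty$ proves (\ref{eq:ray}). \hfill$\Box$

\section{Proof of Theorem \ref{th:main}}

Let $G_i^a$ be the event that type $i$ infects an unbounded set in the
$a$-process. As in H\"aggstr\"om and Pemantle (2000), the theorem follows
from the disjointness of the coexistence events for different rates.

\begin{lemma}\label{lemma:disjoint}
If $d\geq2$ and $1\leq b<a$, then $P(G_1^b\cap G_2^a)=0$.
\end{lemma}

\emph{Proof:} Let $x$ have type 1 in the $b$-process, with infection path
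$(z_0,\ldots,z_n)$. We show by induction that each $z_k$ has type 1 in the
$a$-process as well, and that $\tau_a(z_k)\leq\tau_b(z_k)$. This is true
for $z_0\in\Gamma_1$. If it is true for $z_k$, then (\ref{eq:step}) and
Lemma \ref{lemma:test} give
$$
\tau_a(z_{k+1})\leq\tau_b(z_k)+w(z_k)=\tau_b(z_{k+1})
\leq bh(z_{k+1})<ah(z_{k+1}).
$$
The last inequality is strict because $bh(z_{k+1})\geq w(z_k)>0$. By Lemma
\ref{lemma:test}, $z_{k+1}$ has type 1 in the $a$-process, and the
induction is complete. In particular, $\tau_a(x)\leq bh(x)$.

On $G_1^b$ there are such points $x$ with $|x|$ arbitrarily large, so by
Lemma \ref{lemma:shape}
$$
\liminf_{|x|\to\infty}\frac{\tau_a(x)}{|x|}\leq b\mu<a\mu.
$$
The limit in Proposition \ref{prop:key} must then be $\mu$. Since
$ah(x)/|x|\to a\mu>\mu$, we have $\tau_a<ah$ outside a bounded set. By
Lemma \ref{lemma:test}, type 2 is confined to that set in the $a$-process,
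so $G_2^a$ fails. \hfill$\Box$

\emph{Proof of Theorem \ref{th:main}:} By Lemma \ref{lemma:disjoint}, any
two of the events $G_1^a\cap G_2^a$, $a\geq1$, intersect in a null set.
For each positive integer $k$, at most $k$ of them can therefore have
probability $1/k$ or more. Since $P(G_1^a\cap G_2^a)=P^{1,1/a}(G)$, there
are at most countably many $\lambda\in(0,1]$ with $P^{1,\lambda}(G)>0$.
The initial sets were arbitrary, so interchanging the types and rescaling
time gives the same conclusion for $\lambda\geq1$. \hfill$\Box$

\section*{References}

Amir, G., Elboim, D. and Kozma, G. (2026): No coexistence in the two-type
Richardson model when one side is stronger than the other, preprint,
arXiv:2611.30382.

Deijfen, M. (2003): Asymptotic shape in a continuum growth model,
\emph{Adv. Appl. Probab.} \textbf{35}, 303--318.

Deijfen, M. and H\"aggstr\"om, O. (2004): Coexistence in a two-type
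continuum growth model, \emph{Adv. Appl. Probab.} \textbf{36}, 973--980.

Deijfen, M., H\"aggstr\"om, O. and Bagley, J. (2004): A stochastic model
for competing growth on $\R^d$, \emph{Markov Process. Related Fields}
\textbf{10}, 217--248; arXiv:1509.06961.

Garet, O. and Marchand, R. (2006): Competition between growths governed by
Bernoulli percolation, \emph{Markov Process. Related Fields} \textbf{12},
695--734; arXiv:math/0507133.

Garet, O. and Marchand, R. (2008): First-passage competition with
different speeds: positive density for both species is impossible,
\emph{Electron. J. Probab.} \textbf{13}, 2118--2159; arXiv:math/0608667.

Gou\'er\'e, J.-B. and Marchand, R. (2008): Continuous first-passage
percolation and continuous greedy paths model: linear growth, \emph{Ann.
Appl. Probab.} \textbf{18}, 2300--2319; arXiv:0707.1395.

H\"aggstr\"om, O. and Pemantle, R. (2000): Absence of mutual unbounded
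growth for almost all parameter values in the two-type Richardson model,
\emph{Stoch. Proc. Appl.} \textbf{90}, 207--222.

Kingman, J.F.C. (1968): The ergodic theory of subadditive stochastic
processes, \emph{J. Roy. Statist. Soc. Ser. B} \textbf{30}, 499--510.

Last, G. and Penrose, M. (2017): \emph{Lectures on the Poisson Process},
Cambridge University Press.

\end{document}
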